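\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assum}{Assumption}[section]
\newtheorem{exm}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Var}{\operatorname{Var}}

\title{Posterior risk in conditional moment restricted models:\\
sampling is no harder than sub-Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limited information methods treat sample moments as if they were Gaussian. This approximation fails when the moments are many. We show that the risk bounds it suggests are nevertheless attainable, in every dimension and at every sample size. Suppose that the densities in the model are bounded above. Take any target in a separable metric space, and any rule that estimates it from population moments observed in sub-Gaussian noise of order $n^{-1/2}$. For every prior, the average error of the Bayesian posterior is at most four times that of the rule. For bounded metrics, one estimator achieves the same factor at all distributions simultaneously. There is no logarithmic loss, and no smoothness, entropy, convexity or prior mass condition. The proof shows that the expectation of the empirical measure given two posterior draws is sub-Gaussian around each of them. We deduce a bound in terms of local Gaussian widths that allows partial identification. For metric losses and finitely many moments, no limited information rule improves on this bound by more than constants. Applications are given to nonlinear conditional moment restrictions and to instrumental regression with heavy-tailed errors.
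\end{abstract}

\section{Introduction}

Let $n$ independent copies of $(Z,W)$ be observed, and suppose that an unknown function $g_0$ in a normed space $(\mathcal H,\|\cdot\|_s)$ satisfies
\begin{equation}\label{cmr}
E[\rho(Z,g_0)\mid W]=0 .
\end{equation}
The residual $\rho$ is known and the distribution $P$ of the data is not. The solutions of \eqref{cmr} form the identified region $\Theta_I(P)$, which may contain more than one function.

\begin{exm}[Nonparametric IV regression]\label{npiv}
Here $Z=(Y,X)$ and $\rho(Z,g)=Y-g(X)$. The regressor $X$ is endogenous, and recovering $g_0$ means inverting an unknown integral operator [Newey and Powell (2003), Hall and Horowitz (2005)].
\end{exm}

\begin{exm}[Quantile IV regression]\label{npqiv}
Here $\rho(Z,g)=1\{Y\le g(X)\}-\gamma$ for a given $\gamma\in(0,1)$ [Chernozhukov and Hansen (2005)]. The residual is nonlinear and discontinuous in $g$.
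\end{exm}

Liao and Jiang (2011) studied \eqref{cmr} through a \emph{limited information likelihood} [Kim (2002)], which regards a vector of sample moments as Gaussian. They proved consistency of the resulting quasi-posterior when the sieve grows slowly enough for the sample criterion to converge uniformly. They also asked for a sharper replacement of their basic inequality, one that would yield optimal rates. Kato (2013) obtained such rates for Example~\ref{npiv}, and Kankanala (2025) obtained contraction rates for nonlinear residuals under Gaussian process priors. Frequentist rates are due to Chen and Reiss (2011), Chen and Pouzo (2012) and Chen and Christensen (2018), among others. Each of these analyses treats particular losses and controls the relevant empirical processes by conditions of its own.

Behind them lies a general question. Suppose a problem has been solved in the idealized experiment where moments are observed with Gaussian-like error. Is the same accuracy available from the data? One cannot simply substitute sample moments.

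\begin{exm}[Many cells]\label{cells}
Let $P$ be uniform on $k\ge n$ points, and consider the probabilities of all sets of $n$ points. Their largest empirical error is at least $1-n/k$. In the Gaussian approximation it is of order at most $\{(n/k)\log(ek/n)\}^{1/2}$, which vanishes as $k/n\to\infty$.
\end{exm}

We prove that the answer is yes for every guarantee that holds under all sub-Gaussian noise of the right size (Theorem~\ref{transfer}). The model may be any family of bounded densities. The loss may be any separable metric, such as a supremum norm on continuous functions or the Hausdorff distance between compact identified regions. The guarantee may vary with the true distribution, so oracle inequalities and adaptation carry over as well. Only constant factors are lost.

Three lines of work are closest to this result.

Asymptotic equivalence [Brown and Low (1996), Nussbaum (1996)] transfers all bounded risks from the Gaussian experiment. It needs smoothness and can fail without it [Brown and Zhang (1998)]. The Gaussian limit of weakly identified moment models [Andrews and Mikusheva (2022)] is likewise an asymptotic device.

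Testing arguments [Birg\'e (1983), Ghosal, Ghosh and van der Vaart (2000)] are quantitative, but are tied to the Hellinger or Euclidean geometry of the model. So are the minimax characterizations of Neykov (2023) and Prasadan and Neykov (2024), which cover sub-Gaussian noise.

Lugosi and Mendelson (2019) estimate means in general norms at rates given by Rademacher averages. Bartl and Mendelson (2025a, b) replace these by Gaussian widths, using a chaining estimator built for one given class of functions. Our Theorem~\ref{witness} lets the class depend on the unknown distribution, and Theorem~\ref{transfer} involves no class at all.

The proof uses two familiar facts. The true parameter and a posterior draw are exchangeable. Also, a posterior draw is insensitive to any one observation when likelihood ratios are bounded, as is known from work on privacy [Dimitrakakis et al.\ (2014), Wang, Fienberg and Smola (2015)]. To our knowledge, their combination in Lemma~\ref{key} is new.

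Section~2 gives the general theorems. Section~3 applies them to \eqref{cmr}, and Section~4 treats Example~\ref{npiv} with an unbounded outcome. Section~5 concerns the choice of the sieve dimension. Section~6 discusses what remains open. Proofs not given in the text are in the Appendix.

We write $Pu=\int u\,dP$. The letters $C$ and $c$ denote positive constants that may change between occurrences. They are universal in Section~2. Estimators may be randomized.

\section{General posterior risk theorems}

\subsection{The limited information experiment}

Let $\nu$ be a known probability measure on a countably generated space, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. The data $D^n=(D_1,\dots,D_n)$ are i.i.d.\ from $P_\theta$, $\theta\in\Theta$. The parameter $\theta$ includes all nuisance components. For statements about general priors, $\Theta$ is standard Borel and functions of $\theta$ are assumed measurable.

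\begin{assum}\label{bdd}
Each $P_\theta$ has a density $p_\theta\le b$ with respect to $\nu$.
\end{assum}

No lower bound on the densities is required. Fix a finite or infinite sequence of moment functions $f_j\in L^2(\nu)$. A random sequence $\bar m=(\bar m_j)$ is \emph{$\sigma$-admissible at $\theta$} if, for all finitely supported $(t_j)$,
\begin{equation}\label{adm}
E\exp\Big\{\sum_j t_j(\bar m_j-P_\theta f_j)\Big\}\le \exp\Big\{\frac{\sigma^2}{2}\Big\|\sum_j t_jf_j\Big\|^2\Big\}.
\end{equation}
Equality corresponds to a Gaussian limited information likelihood with fixed weights.

Let the target $\tau(\theta)$ lie in a separable pseudometric space $(\mathbb S,d)$. A \emph{rule} $\delta$ is a measurable map from sequences to $\mathbb S$. It may be randomized, as when one draws from a quasi-posterior. We say that $\delta$ has \emph{guarantee $R$ at level $\sigma$} if
\[
E\,d\big(\delta(\bar m),\tau(\theta)\big)\le R(\theta)
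\]
for every $\theta$ and every $\bar m$ that is $\sigma$-admissible at $\theta$.

We also use a \emph{diluted sample}. Keep each observation with probability $1/(1+b)$, and otherwise replace it by an independent draw from $\nu$. The diluted observations have density
\begin{equation}\label{dil}
q_\theta=\frac{p_\theta+b}{1+b},\qquad\text{so that}\qquad 0<q_\theta\le 2q_{\theta'}\quad\text{and}\quad q_\theta\le2
\end{equation}
for all $\theta,\theta'$. Put $\sigma_n=2(1+b)/\sqrt n$.

\subsection{An inequality for two posterior draws}

\begin{lem}\label{key}
Let $\{Q_\theta\}$ have densities with $0<q_\theta\le\kappa q_{\theta'}$ for all $\theta,\theta'$. Draw $\theta$ from any prior $\pi$, draw $n$ observations from $Q_\theta$, and draw $\theta'$ from the posterior. Let $\bar q_{\theta\theta'}$ be the conditional density of one observation given $(\theta,\theta')$. Then $\bar q_{\theta\theta'}=\bar q_{\theta'\theta}$, and for every $\theta$ and $v\in L^2(Q_\theta)$,
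\begin{equation}\label{mgf}
E\Big[\exp\int v\,(\bar q_{\theta\theta'}-q_\theta)\,d\nu\ \Big|\ \theta\Big]\le\exp\Big\{\frac{\kappa^2+2}{6n}\Var_{Q_\theta}(v)\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Write $q_\theta^n(x)=\prod_{i}q_\theta(x_i)$ and
\[
L=\int q_\vartheta^n\,\pi(d\vartheta),\qquad k(\theta,\theta')=\int \frac{q_\theta^nq_{\theta'}^n}{L}\,d\nu^n .
\]
The pair $(\theta,\theta')$ has the symmetric law $k\cdot(\pi\otimes\pi)$. Given the pair, the sample has the law $S_{\theta\theta'}$ with density $q_\theta^nq_{\theta'}^n/(kL)$. This law is exchangeable in $x$ and symmetric in $(\theta,\theta')$, and $\bar q_{\theta\theta'}$ is its one-point marginal.

Fix $\theta$ and let $K(d\theta')=k(\theta,\theta')\pi(d\theta')$. Then $\int S_{\theta\theta'}K(d\theta')=Q_\theta^n$. The function
\[
q_{\theta'}^n/L=\Big\{\int (q^n_\vartheta/q^n_{\theta'})\,\pi(d\vartheta)\Big\}^{-1}
\]
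changes by a factor of at most $\kappa^2$ when $x_1$ alone is changed. Hence, under $S_{\theta\theta'}$, the conditional density of $x_1$ given the other observations is at most $\kappa^2q_\theta$. Averaging gives $\bar q_{\theta\theta'}\le\kappa^2q_\theta$.

It follows that $F(\theta')=\int v(\bar q_{\theta\theta'}-q_\theta)\,d\nu$ is bounded. Let $\mu$ be the probability measure proportional to $e^FK$. The mixture $S=\int S_{\theta\theta'}\mu(d\theta')$ is exchangeable, and its one-point marginal $q_\mu$ satisfies $q_\mu\le\kappa^2q_\theta$. Put $\chi^2=\int(q_\mu-q_\theta)^2/q_\theta\,d\nu$. Then
\[
\KL(\mu\,\|\,K)\ \ge\ \KL(S\,\|\,Q_\theta^n)\ \ge\ n\KL(q_\mu\,\|\,q_\theta)\ \ge\ \frac{3n}{2(\kappa^2+2)}\,\chi^2 .
\]
The first step is data processing, and the second is superadditivity of relative entropy with respect to a product measure. The third uses $z\log z-z+1\ge3(z-1)^2/\{2(z+2)\}$ with $z=q_\mu/q_\theta\le\kappa^2$. By the Cauchy--Schwarz inequality,
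\[
\log\int e^F dK=\int F\,d\mu-\KL(\mu\,\|\,K)\le \Var_{Q_\theta}(v)^{1/2}\chi-\frac{3n}{2(\kappa^2+2)}\chi^2 .
\]
Maximizing over $\chi$ gives \eqref{mgf}.
\end{proof}

Apply the lemma to the diluted sample, with $\kappa=2$, and set
\[
\bar p=(1+b)\,\bar q_{\theta\theta'}-b .
\]
Then $\bar p-p_\theta=(1+b)(\bar q_{\theta\theta'}-q_\theta)$ and $\Var_{Q_\theta}(u)\le2\|u\|^2$. Therefore
\begin{equation}\label{common}
E\Big[\exp\int u\,(\bar p-p_\theta)\,d\nu\ \Big|\ \theta\Big]\le e^{\sigma_n^2\|u\|^2/2},\qquad u\in L^2(\nu).
\end{equation}
By symmetry, \eqref{common} also holds with $\theta'$ in place of $\theta$, for \emph{the same} function $\bar p$.

\subsection{Posterior risk theorems}

\begin{theorem}[Transfer of guarantees]\label{transfer}
Let Assumption~\ref{bdd} hold, and let $\delta$ have guarantee $R$ at level $\sigma_n$.
\begin{enumerate}
\item[(i)] For any prior $\pi$, let $\theta\sim\pi$ generate the data. Let $\theta'$ be drawn from the posterior given the diluted sample, and $\theta''$ from the ordinary posterior given $D^n$. Then
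\[
E\,d\big(\tau(\theta'),\tau(\theta)\big)\le2\int R\,d\pi,\qquad E\,d\big(\tau(\theta''),\tau(\theta)\big)\le4\int R\,d\pi .
\]
\item[(ii)] If $d$ is bounded, then for every $\eta>0$ there is an estimator $\hat\tau$ with
\[
E_\theta\, d\big(\hat\tau,\tau(\theta)\big)\le 4R(\theta)+\eta\qquad\text{for all }\theta\in\Theta .
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Put $\bar m_j=\int f_j\bar p\,d\nu$. By \eqref{common}, $\bar m$ is $\sigma_n$-admissible at $\theta$ conditionally on $\theta$. Hence $E\,d(\delta(\bar m),\tau(\theta))\le\int R\,d\pi$. The pair $(\theta',\bar m)$ has the same law as $(\theta,\bar m)$, so the same bound holds for $\theta'$. The triangle inequality gives the first claim.

Now draw $\theta''$ independently of $(\theta,\theta')$ given $D^n$. Since $\theta'$ is a randomized function of $D^n$, the pairs $(\theta'',\theta')$ and $(\theta,\theta')$ have the same law. The triangle inequality through $\tau(\theta')$ gives the second claim.
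\end{proof}

\begin{remark}
(1) For an unbounded metric, apply (ii) to $\min(d,1)$. This preserves rates of convergence in probability.

(2) Guarantees can often be computed under Gaussian noise alone. In finite dimension, admissible noise is dominated in convex order by a universal multiple of the corresponding Gaussian noise [van Handel (2025)]. So any bound on the loss of $\delta$ by a convex function of the noise, which may depend on $\theta$, yields a guarantee.

(3) If $0<p_\theta\le\kappa p_{\theta'}$ for all $\theta,\theta'$, no dilution is needed and the ordinary posterior has factor $2$. In that case $\sigma^2\|u\|^2$ in \eqref{adm} may be replaced by $\frac{\kappa^2+2}{3}\Var_\theta(u)/n$. As $\kappa\to1$, this is exactly the variance of the sample moment.

(4) The sequence $\bar m$ in the proof is not a statistic, and no statistic can take its place. Let $\nu$ be the uniform law of $(J,\epsilon)\in\{1,\dots,k\}\times\{-1,1\}$. Take $p_\pm=1\pm\frac12\epsilon1\{J=1\}$ and $f_1=\sqrt k\,\epsilon1\{J=1\}$. The two means of $f_1$ differ by $k^{-1/2}$, while the two samples are within $n/k$ in total variation. Suppose a statistic were admissible under both laws at a level $O(n^{-1/2})$, with $k\ge n$. H\"older's inequality with fourth moments would give $k^{-1/2}=O\{n^{-1/2}(n/k)^{3/4}\}$, which is false as $k/n\to\infty$. Thus Theorem~\ref{transfer} does not arise from a randomization of the data into an admissible sequence.
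\end{remark}

The next result needs neither a rule nor a metric target. For $T\subset L^2(\nu)$, let $\rad(T)=\sup_{u\in T}\|u\|$ and let
\[
w(T)=E\sup_{u\in T}|\mathbb G(u)|
\]
be the Gaussian width, where $\mathbb G$ is the isonormal process. We use Talagrand's comparison theorem [Talagrand (2021), Theorem 2.10.11; for the tail bound, Vershynin (2018), Theorems 8.5.5 and 8.6.1]. If $\xi$ is a linear process with $Ee^{\xi(u)}\le e^{\sigma^2\|u\|^2/2}$ for all $u$, then for countable $T$ and $t>0$,
\begin{equation}\label{tal}
E\sup_T|\xi|\le C\sigma w(T),\qquad \Pr\Big\{\sup_T|\xi|>C\sigma\big(w(T)+t\rad(T)\big)\Big\}\le2e^{-t^2}.
\end{equation}

Let $\mathcal B\subset\Theta\times\Theta$ be a set of pairs that we do not wish to confuse. A \emph{witness system} for $\mathcal B$ is a family of sets $T_\theta\subset L^2(\nu)$ such that
\begin{equation}\label{wit}
\text{every $(\theta,\theta')\in\mathcal B$ has some $u\in T_\theta\cap T_{\theta'}$ with $|P_\theta u-P_{\theta'}u|\ge1$.}
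\end{equation}
Its width is $\bar w=\sup_\theta w(T_\theta)$ and its radius is $\bar r=\sup_\theta\rad(T_\theta)$. The union of the sets $T_\theta$ may have infinite width.

\begin{theorem}[Local width bound]\label{witness}
Let Assumption~\ref{bdd} hold. Suppose that $\mathcal B$ has a witness system with $n\ge Cb^2\bar w^2$, and put $\alpha_n=4\exp\{-cn/(b\bar r)^2\}$.
\begin{enumerate}
\item[(i)] For every discrete prior, a draw $\theta'$ from the diluted posterior satisfies $\Pr\{(\theta,\theta')\in\mathcal B\}\le\alpha_n$.
\item[(ii)] Suppose that $\mathcal B=\{(\theta,\theta'):\ell(\theta,g_{\theta'})>\varepsilon\}$, where the points $g_\theta$ lie in a totally bounded pseudometric space and $\ell(\theta,\cdot)$ is $1$-Lipschitz. Then for every $\eta>0$ there is an estimator $\hat g$, taking finitely many values, with
\[
\sup_{\theta}P_\theta\{\ell(\theta,\hat g)>\varepsilon+\eta\}\le\alpha_n .
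\]
\end{enumerate}
\end{theorem}

Discreteness in (i) serves only to avoid questions of measurability. The bound cannot be improved by an argument that uses only \eqref{adm}.

\begin{theorem}[Witnesses are necessary]\label{converse}
Let the moment functions be finite in number. Suppose that a nonrandomized rule satisfies
\[
\Pr\{d(\delta(\bar m),\tau(\theta))>\varepsilon\}\le1/4
\]
for all $\theta$ and all $\bar m$ that are $\sigma$-admissible at $\theta$. Then $\{(\theta,\theta'):d(\tau(\theta),\tau(\theta'))>2\varepsilon\}$ has a witness system in the span of the moment functions with $\bar w\le C/\sigma$.
\end{theorem}

So if the smallest width at separation $2\varepsilon$ is $\bar w$, every such rule needs precision $\sigma^{-2}\ge c\bar w^2$. Theorem~\ref{witness} attains accuracy $2\varepsilon$ from $Cb^2\bar w^2$ actual observations.

\section{Conditional moment restricted model}

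Now let $\theta=P$ range over a class $\mathcal P$ of laws of $(Z,W)$ that satisfy Assumption~\ref{bdd} and have $\Theta_I(P)\ne\emptyset$. Write $\rho_g=\rho(Z,g)$. As in Liao and Jiang (2011), the error of $g$ is measured by
\[
d_P(g)=\inf_{g'\in\Theta_I(P)}\|g-g'\|_s .
\]

\subsection{Partial identification and oracle instruments}

Let $\mathcal F\subset\mathcal H$ be totally bounded, for example a bounded part of a sieve. Attach to each $P$ a function $g_P\in\mathcal F$, such as a solution of \eqref{cmr} or a sieve approximation to one.

\begin{assum}\label{instr}
Whenever $d_P(g_{P'})>\varepsilon$, there is an instrument $\psi_{PP'}(W)$ such that $u_{PP'}=\rho_{g_{P'}}\psi_{PP'}$ lies in $L^2(\nu)$ and $Pu_{PP'}-P'u_{PP'}\ge1$.
\end{assum}

If $g_{P'}$ solves \eqref{cmr} under $P'$, then $P'u_{PP'}=0$. The assumption then asks only for a suitably scaled instrument that detects the violation under $P$. This instrument may depend on the unknown distribution. Define
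\[
w_1=\sup_Pw\big(\{u_{PP'}:P'\}\big),\qquad w_2=\sup_{P'}w\big(\{u_{PP'}:P\}\big),\qquad \bar r=\sup\|u_{PP'}\| ,
\]
where only the pairs in Assumption~\ref{instr} are included. The first width measures the false candidates at one distribution. The second measures the instruments needed against one candidate.

\begin{theorem}[Oracle instruments]\label{oracle}
Suppose that Assumptions~\ref{bdd} and \ref{instr} hold and $n\ge Cb^2(w_1+w_2)^2$, where $C$ is universal. For every discrete prior, a draw $P'$ from the diluted posterior satisfies $\Pr\{d_P(g_{P'})>\varepsilon\}\le\alpha_n$. Moreover, some estimator satisfies
\[
\sup_{P\in\mathcal P}P\{d_P(\hat g)>2\varepsilon\}\le\alpha_n .
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{witness} with $T_P=\{u_{PP'}:P'\}\cup\{u_{P'P}:P'\}$, $\ell(P,g)=d_P(g)$ and $\eta=\varepsilon$.
\end{proof}

Theorem 2.2 of Liao and Jiang (2011) has four conditions: on prior tails, prior mass, uniform convergence and the ability to distinguish. Apart from the bound on the densities, only a quantitative form of the last is needed here. The conclusions are of a different kind, however. Our posterior statement is averaged over the prior, and the statement that holds at every $P$ concerns an estimator.

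\subsection{Ill-posedness and rates of convergence}

For $q=1,2,4,\dots$, let $\mathcal F_q$ be nested sieves and let $V_q$ be linear spaces of instruments $\psi(W)$ in $L^2(\nu)$.

\begin{assum}\label{sieve}
There are $A\ge1$ and $\beta\in(0,1]$ with the following properties. First, $\dim V_q\le Aq$. Second, $\mathcal F_q$ lies in the unit ball of a norm $|\cdot|_q$ on a space of dimension at most $q$. Third, for $g,g'\in\mathcal F_q$,
\[
E_\nu[\rho_g^2\mid W]\le A,\qquad E_\nu[(\rho_g-\rho_{g'})^2\mid W]\le A|g-g'|_q^{2\beta}.
\]
\end{assum}

Take $\nu$ to be Lebesgue measure on a cube, and sieves bounded in $L^2$. Then Example~\ref{npiv} satisfies this with $\beta=1$, and Example~\ref{npqiv} with $\beta=1/2$. The instruments need not be bounded. Put
\[
N_q(P,g)=\sup\{|P(\rho_g\psi)|:\psi\in V_q,\ \|\psi\|\le1\}.
\]

\begin{theorem}[Risk bound]\label{risk}
Let Assumptions~\ref{bdd} and \ref{sieve} hold. For $t\ge1$ put $\lambda=Ct/\sqrt n$, where $C=C(A,b,\beta)$. There is a finitely-valued estimator $\hat P\in\mathcal P$ such that, for every $P\in\mathcal P$, with probability at least $1-4e^{-t^2}$,
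\begin{equation}\label{unif}
|N_q(\hat P,g)-N_q(P,g)|\le\lambda\sqrt q\qquad\text{for all $q$ and all $g\in\mathcal F_q$.}
\end{equation}
\end{theorem}

The witness sets behind this theorem do not depend on $P$, so chaining in the manner of Bartl and Mendelson (2025a) offers another route to it. To pass to the strong norm we use a link condition.

\begin{assum}\label{link}
There are $A'$, $s>0$ and $\varphi_q>0$ such that, for every $q$:
\begin{enumerate}
\item[(i)] some $g\in\mathcal F_q$ has $\sup_kN_k(P,g)\le A'\varphi_qq^{-s}$;
\item[(ii)] every $g\in\mathcal F_q$ has $d_P(g)\le A'\{N_q(P,g)/\varphi_q+q^{-s}\}$.
\end{enumerate}
\end{assum}

\begin{cor}\label{rates}
Let $\hat g_q$ minimize $N_q(\hat P,\cdot)$ over $\mathcal F_q$ to within $\lambda$. If $P$ satisfies Assumption~\ref{link}, then on the event \eqref{unif},
\[
d_P(\hat g_q)\le C(A')\big(q^{-s}+\lambda\sqrt q/\varphi_q\big).
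\]
A suitable $q$ gives the rate $n^{-s/(2s+2a+1)}$ if $\varphi_q=q^{-a}$, and $(\log n)^{-s/a}$ if $\varphi_q=\exp(-q^a)$.
\end{cor}

\begin{proof}
By \eqref{unif} and (i), $N_q(P,\hat g_q)\le A'\varphi_qq^{-s}+3\lambda\sqrt q$. Now apply (ii).
\end{proof}

With $s$ and $a$ measured per dimension, these are the minimax rates of Chen and Reiss (2011) for Example~\ref{npiv}. Here they hold for nonlinear residuals, under partial identification, and for every $s>0$.

\section{Nonparametric instrumental variable regression}

\subsection{The model}

Consider Example~\ref{npiv}, with $X$ and $W$ taking values in unit cubes.

\begin{assum}\label{heavy}
For some $A$ and $\gamma>0$, every law in the model has joint density $f_{XW}\le A$ and satisfies $E(|Y|^{2+\gamma}\mid W)\le A$.
\end{assum}

The restriction \eqref{cmr} reads $Tg_0=\zeta$, where
\[
(Tg)(w)=\int g(x)f_{XW}(x,w)\,dx,\qquad \zeta(w)=E(Y\mid W=w)f_W(w).
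\]
The usual idealization is an inverse problem in which both the right-hand side and the operator are observed with noise [Efromovich and Koltchinskii (2001), Hoffmann and Reiss (2008)]. Accordingly, fix square-integrable functions $\phi_j(x,w)$ and $\psi_j(w)$. In the \emph{noisy operator experiment}, $\bar m_j$ has mean $\langle\phi_j,f_{XW}\rangle+\langle\psi_j,\zeta\rangle$. Admissibility is defined by \eqref{adm}, with $\|\sum t_j\phi_j\|_2^2+\|\sum t_j\psi_j\|_2^2$ as the squared norm.

\subsection{Risk bounds}

\begin{theorem}[Reduction to a noisy operator]\label{ivthm}
Let Assumption~\ref{heavy} hold. There is $C=C(A,\gamma)$ such that the following is true. If a rule has guarantee $R$ at level $C/\sqrt n$ in the noisy operator experiment, then the bound on the ordinary posterior in Theorem~\ref{transfer}(i) holds, and so does Theorem~\ref{transfer}(ii). If all $\phi_j$ vanish, the condition $f_{XW}\le A$ may be replaced by $f_W\le A$.
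\end{theorem}

The classes of structural functions, operators and error laws are otherwise arbitrary, and so is the metric loss. We give two illustrations. In both, $\psi_1,\dots,\psi_k$ are orthonormal, and $k\ge2$ may be arbitrarily large relative to $n$.

The first is a bound that adapts to the geometry of a convex class at the true function. In Gaussian noise, such local widths govern constrained least squares [Chatterjee (2014)].

\begin{cor}[Shape restrictions]\label{convex}
Let Assumption~\ref{heavy} hold, with $T$ known and $g_0$ in a convex class $\mathcal G$. Put $v(g)=(\langle\psi_j,Tg\rangle)_{j\le k}$, and suppose that the closure $\mathcal C$ of $v(\mathcal G)$ is bounded. Let $w_{g_0}(\varepsilon)$ be the Gaussian width of $\{v-v(g_0):v\in\mathcal C,\ |v-v(g_0)|\le\varepsilon\}$. One estimator satisfies, for all laws in the model,
\[
E|\hat v-v(g_0)|\le C(A,\gamma)\inf_{\varepsilon>0}\Big\{\varepsilon+\frac{w_{g_0}(\varepsilon)}{\varepsilon\sqrt n}\Big\}+\frac1n .
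\]
\end{cor}

The second concerns a non-Hilbert loss and an unknown operator.

\begin{cor}[Supremum norm]\label{sup}
Let Assumption~\ref{heavy} hold, and let $g_0$ lie in a class $\mathcal G$ of continuous functions with finite Gaussian width in $L^2(dx)$. Suppose that, for all laws in the model and all $g\in\mathcal G$,
\[
\|g-g_0\|_\infty\le A\Big\{k^{a+1/2}\max_{j\le k}|\langle\psi_j,T(g-g_0)\rangle|+k^{-s}\Big\}.
\]
Then, with $C$ depending on $A$, $\gamma$ and $w(\mathcal G)$, some estimator satisfies
\[
E\min(\|\hat g-g_0\|_\infty,1)\le C\big\{k^{a+1/2}\sqrt{\log k/n}+k^{-s}\big\}.
\]
\end{cor}

Balancing the two terms gives $(\log n/n)^{s/(2s+2a+1)}$, the rate shown to be minimax by Chen and Christensen (2018). Any $\gamma>0$ suffices, whatever the values of $s$ and $a$.

\section{Data-driven sieve dimension}

We return to Section~3.2. The estimator $\hat P$ does not depend on $q$, so it can be used to choose $q$. Let $\hat q$ be the smallest $q$ for which some $g\in\mathcal F_q$ satisfies
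\[
N_k(\hat P,g)\le2\lambda\sqrt k\qquad\text{for all dyadic }k\ge q ,
\]
and let $\hat g$ be such a function. If there is none, choose $\hat g$ arbitrarily.

\begin{theorem}[Data-driven $q$]\label{adapt}
Let Assumptions~\ref{bdd} and \ref{sieve} hold, with $\lambda\le1$. Suppose that $P$ satisfies Assumption~\ref{link} with $\varphi_q=q^{-a}$, for unknown $A'\ge1$, $s>0$ and $a\ge0$. Then, with probability at least $1-4e^{-t^2}$,
\[
d_P(\hat g)\le C(A',s,a)\,\lambda^{2s/(2s+2a+1)} .
\]
\end{theorem}

\begin{proof}
Let $q^*$ be the smallest dyadic $q$ with $A'q^{-s-a}\le\lambda\sqrt q$. It is of order $\lambda^{-2/(2s+2a+1)}$. On the event \eqref{unif}, the function supplied by Assumption~\ref{link}(i) for $q^*$ meets the selection criterion. Hence $\hat q\le q^*$ and $\hat g\in\mathcal F_{q^*}$. The criterion at $k=q^*$ and \eqref{unif} give $N_{q^*}(P,\hat g)\le3\lambda\sqrt{q^*}$. Now apply Assumption~\ref{link}(ii).
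\end{proof}

\section{Conclusion and discussion}

We have shown that a sample from a family of bounded densities is, up to constants, at least as useful for metric estimation as the population moments observed in unknown sub-Gaussian noise. The Bayesian posterior realizes this comparison under every prior. A rate for a conditional moment restricted model can therefore be established in the limited information experiment, with no empirical process analysis.

The result falls short of an equivalence with the Gaussian experiment. A guarantee must hold under all admissible noise, which excludes rules that rely on the exact Gaussian law, such as those that center a $\chi^2$ statistic. We do not know whether Theorem~\ref{transfer} remains true, with universal constants, for guarantees that hold only under Gaussian noise. For the same reason, Theorem~\ref{converse} is a lower bound for limited information rules and not for all estimators. It would also be useful to replace Assumption~\ref{bdd} by a bound on second moments alone.

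Finally, the posterior in Theorem~\ref{transfer}(i) is explicit, but the frequentist estimators come from a minimax argument. We make no claim that they can be computed efficiently.

\appendix
\section{Technical proofs}

We need a standard form of the minimax theorem.

\begin{lem}\label{minimax}
Let $\mathcal D$ be a compact convex set, and let $H_\theta$, $\theta\in\Theta$, be continuous affine functions on it. Suppose that for each finitely supported prior $\pi$, some $h\in\mathcal D$ has $\sum_\theta\pi(\theta)H_\theta(h)\le0$. Then some $h\in\mathcal D$ has $H_\theta(h)\le0$ for all $\theta$.
\end{lem}

\begin{proof}
For finite $\Theta_0\subset\Theta$, the set $\{(H_\theta(h))_{\theta\in\Theta_0}:h\in\mathcal D\}$ is compact and convex. If it missed the nonpositive orthant, strict separation would give a prior contradicting the hypothesis. So the closed sets $\{H_\theta\le0\}$ have the finite intersection property.
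\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}(ii)]
Let $\Delta$ be the diameter of $\mathbb S$, and assume without loss that $R\le\Delta$. Let $\mathbb S_0$ be countable and dense. Let $\mathcal D$ consist of the families $(h_a)_{a\in\mathbb S_0}$ in $L^\infty(\nu^n)$ that satisfy, almost everywhere,
\[
0\le h_a\le\Delta,\qquad |h_a-h_{a'}|\le d(a,a')\le h_a+h_{a'} .
\]
This set is convex, and it is compact in the product of the weak-$*$ topologies. Each family extends by continuity to all $a\in\mathbb S$, with the same inequalities. The function
\[
H_\theta(h)=\int h_{\tau(\theta)}\,q_\theta^n\,d\nu^n-2R(\theta)
\]
is affine. It is also continuous, being a uniform limit of the same expressions with $\tau(\theta)$ replaced by points of $\mathbb S_0$.

For a finitely supported prior, let $h_a$ be the mean of $d(a,\tau(\theta'))$ under the diluted posterior. Then $h\in\mathcal D$, and part (i) gives $\sum\pi(\theta)H_\theta(h)\le0$. By Lemma~\ref{minimax}, there is $h\in\mathcal D$ with $E_\theta h_{\tau(\theta)}\le2R(\theta)$ for all $\theta$.

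Evaluate $h$ at the diluted sample. Let $\hat\tau$ be the first $a\in\mathbb S_0$, in a fixed enumeration, with $h_a\le\inf_{a'}h_{a'}+\eta$. Then
\[
d(\hat\tau,\tau(\theta))\le h_{\hat\tau}+h_{\tau(\theta)}\le2h_{\tau(\theta)}+\eta .
\]
Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{witness}]
(i) Put $\xi_\theta(u)=\int u(\bar p-p_\theta)\,d\nu$. This is continuous in $u$, so suprema may be taken over countable subsets. We have
\[
\xi_{\theta'}(u)-\xi_\theta(u)=P_\theta u-P_{\theta'}u .
\]
If $(\theta,\theta')\in\mathcal B$, then by \eqref{wit} either $\sup_{T_\theta}|\xi_\theta|\ge1/2$ or $\sup_{T_{\theta'}}|\xi_{\theta'}|\ge1/2$. By symmetry these two events have the same probability.

Condition on $\theta$, and use \eqref{common} and \eqref{tal}. Let $C_0$ be the constant in \eqref{tal}. Since $\sigma_n\le4b/\sqrt n$, the condition on $n$ ensures that $C_0\sigma_n\bar w\le1/8$. Take $t=1/(4C_0\sigma_n\bar r)$. Each of the two events then has probability at most $2e^{-t^2}\le\alpha_n/2$.

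(ii) Fix a finite $\eta$-net of the space that contains the points $g_\theta$. Let $\mathcal D$ be the set of randomized rules from the diluted sample to this net. It is a weak-$*$ compact convex subset of a finite power of $L^\infty(\nu^n)$. Let $H_\theta$ be the probability under $\theta$ that the loss exceeds $\varepsilon+\eta$, minus $\alpha_n$. For a finitely supported prior, draw $\theta'$ from the diluted posterior and round $g_{\theta'}$ to the net. By (i), this rule has $\sum\pi(\theta)H_\theta\le0$. Apply Lemma~\ref{minimax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Steps 1 and 2 are a version of the known duality between sub-Gaussian laws and convex sets of large Gaussian measure; see Dadush et al.\ (2019) and Ercan (2026). We give the argument in full.

After a linear change of coordinates, assume that $f_1,\dots,f_k$ are orthonormal. Let $\mu_\theta=(P_\theta f_j)_{j\le k}$. Fix $\theta$ and put
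\[
B=\{x\in\mathbb R^k:d(\delta(\mu_\theta+\sigma x),\tau(\theta))>\varepsilon\},\qquad S=B\cup(-B).
\]
A symmetric random vector $\xi$ with $Ee^{\langle u,\xi\rangle}\le e^{|u|^2/2}$ for all $u$ lies in $S$ with probability at most $1/2$. Let $\alpha=1/32$ and
\[
F_u(x)=e^{-\alpha|u|^2/2}\cosh\langle u,x\rangle .
\]

\emph{Step 1: some finite convex combination $F$ of the functions $F_u$ satisfies $F\ge3$ on $S$.} Suppose not. By separation in $\mathbb R^U$, for every finite set $U$ there is then a law on $S$ under which $EF_u<3$ for all $u\in U$. Let $U$ increase to a dense set containing the coordinate vectors. The corresponding laws are tight. By Fatou's lemma, a weak limit point is the law of some $\xi\in\bar S$ with
\[
E\cosh\langle u,\xi\rangle\le3e^{\alpha|u|^2/2}\qquad\text{for all }u .
\]
This implies $E\cosh\langle u,\xi\rangle\le e^{4\alpha|u|^2}$. For $\alpha|u|^2\ge1$ the implication is immediate. For smaller $u$, use that $(\cosh tz-1)/t^2$ increases in $t>0$ and that $3e^{1/2}-1<4$.

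Move $\xi$ measurably, by at most $1/2$, to a point $\xi'\in S$. By convexity of $\cosh$,
\[
E\cosh\langle u,\xi'\rangle\le\tfrac12\big\{E\cosh\langle2u,\xi\rangle+\cosh|u|\big\}\le e^{|u|^2/2}.
\]
Multiplying $\xi'$ by an independent random sign gives a symmetric vector that satisfies the sub-Gaussian bound and lies in $S$ with probability one. This is a contradiction.

\emph{Step 2: a convex acceptance region.} The set $K_\theta=\{F\le2\}$ is closed, convex, symmetric and disjoint from $B$. It contains a neighborhood of the origin, since $F(0)\le1$. For a standard Gaussian vector $G$ we have $EF(\sqrt\alpha G)=1$, so $\sqrt\alpha G\in K_\theta$ with probability at least $1/2$. The mean of a seminorm of a Gaussian vector is at most a universal multiple of its median. Hence the polar set satisfies $w(K_\theta^\circ)=E\|G\|_{K_\theta}\le C$.

\emph{Step 3: the witnesses.} Suppose that $d(\tau(\theta),\tau(\theta'))>2\varepsilon$. Then $\mu_\theta+\sigma K_\theta$ and $\mu_{\theta'}+\sigma K_{\theta'}$ are disjoint, because at a common point $\delta$ would be within $\varepsilon$ of both targets. Separating them gives a vector $v$ with
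\[
\langle v,\mu_\theta-\mu_{\theta'}\rangle\ge\sigma\sup_{x\in K_\theta}\langle v,x\rangle+\sigma\sup_{x\in K_{\theta'}}\langle v,x\rangle>0 .
\]
Scale $v$ so that the left side equals $1$. Then $v$ lies in both $\sigma^{-1}K_\theta^\circ$ and $\sigma^{-1}K_{\theta'}^\circ$. Thus $T_\theta=\{\sum_jv_jf_j:v\in\sigma^{-1}K_\theta^\circ\}$ is a witness system with $\bar w\le C/\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{risk}]
Let $U_q=\{\rho_g\psi:g\in\mathcal F_q,\ \psi\in V_q,\ \|\psi\|\le1\}$. Conditioning on $W$ gives $\rad(U_q)\le\sqrt A$ and
\[
\|\rho_g\psi-\rho_{g'}\psi'\|\le\sqrt A\,\big(|g-g'|_q^\beta+\|\psi-\psi'\|\big).
\]
So for $\varepsilon\le\sqrt A$, the set $U_q$ is covered by $(C/\varepsilon)^{q/\beta+Aq}$ balls of radius $\varepsilon$. Dudley's entropy bound gives $w(U_q)\le C\sqrt q$.

The variance of $\sup_{U_q}|\mathbb G|$ is at most $A$, by the Gaussian Poincar\'e inequality. Since $q$ is dyadic, the set $U=\bigcup_qq^{-1/2}U_q$ therefore satisfies
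\[
w(U)\le C+\sum_q\sqrt{A/q}\le C',\qquad\rad(U)\le\sqrt A .
\]
The set $U$ is totally bounded, and the maps $u\mapsto Pu$ are $\sqrt b$-Lipschitz. By the Arzel\`a--Ascoli theorem, $\mathcal P$ is totally bounded in the pseudometric $\ell(P,P')=\sup_{u\in U}|Pu-P'u|$.

The sets $T_P=(2/\lambda)U$ form a witness system for the pairs with $\ell>\lambda/2$. Apply Theorem~\ref{witness}(ii) with $g_P=P$ and $\varepsilon=\eta=\lambda/2$. If the constant in $\lambda$ is large enough, the condition on $n$ holds and $\alpha_n\le4e^{-t^2}$. Finally, $\ell(P,\hat P)\le\lambda$ implies \eqref{unif}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ivthm}]
Let $\mathcal Y=\{0,\pm1,\pm2,\pm4,\dots\}$. Round $Y$ at random to one of its two neighbors in $\mathcal Y$, so that the result $\tilde Y$ has $E(\tilde Y\mid Y,X,W)=Y$. For $|y|\ge2$, the event $\tilde Y=y$ implies $|Y|>|y|/2$. By Markov's inequality,
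\[
\Pr(\tilde Y=y\mid W)\le C\,\omega(y),\qquad y\in\mathcal Y,
\]
where $\omega$ is the probability mass function on $\mathcal Y$ proportional to $(1+|y|)^{-2-\gamma}$. Its second moment $m_2$ is finite because $\gamma>0$.

For each observation, toss a fair coin and report either $(X,W)$ or $(\tilde Y,W)$. The report lies in a disjoint union of two spaces. Let $\nu$ be the equal mixture of $dx\,dw$ on the first and $\omega\otimes dw$ on the second. The report then has a density bounded by some $b=b(A,\gamma)$.

Given $(\phi,\psi)$, let $u$ equal $2\phi(x,w)$ on the first space and $2y\psi(w)$ on the second. The map $(\phi,\psi)\mapsto u$ is linear, and
\[
Eu=\langle\phi,f_{XW}\rangle+\langle\psi,\zeta\rangle,\qquad\|u\|^2=2\|\phi\|_2^2+2m_2\|\psi\|_2^2 .
\]
So every sequence that is $\sigma_n$-admissible for these moment functions is admissible at level $C/\sqrt n$ in the noisy operator experiment. Apply Theorem~\ref{transfer} to the reports. The bound for the posterior given the full data follows as in the proof of part (i), since $\theta'$ is a randomized function of those data. If all $\phi_j$ vanish, report $(\tilde Y,W)$ only.
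\end{proof}

\begin{proof}[Proof of Corollary~\ref{convex}]
In the noisy operator experiment, observe $\bar m=v_0+\xi$ with $v_0=v(g_0)$. Let $\delta$ be the Euclidean projection of $\bar m$ onto $\mathcal C$. Then $|\delta-v_0|^2\le\langle\xi,\delta-v_0\rangle$. Put
\[
\Xi=\sup\{|\langle\xi,v-v_0\rangle|:v\in\mathcal C,\ |v-v_0|\le\varepsilon\}.
\]
If $|\delta-v_0|>\varepsilon$, convexity gives $\langle\xi,\delta-v_0\rangle\le|\delta-v_0|\,\Xi/\varepsilon$. In all cases, therefore, $|\delta-v_0|\le\varepsilon+\Xi/\varepsilon$. By \eqref{tal}, $E\Xi\le C\sigma w_{g_0}(\varepsilon)$. Apply Theorem~\ref{ivthm} with $\mathbb S=\mathcal C$ and $\eta=1/n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sup}]
Let $\mathcal G_0$ be a countable subset of $\mathcal G$ that is dense in the supremum norm. For $g\in\mathcal G_0$ and $j\le k$, use the pair of functions $(-g\otimes\psi_j,\psi_j)$. The corresponding observation $\bar m_{gj}$ has mean $\langle\psi_j,T(g_0-g)\rangle$. Let $\Xi$ be the supremum of the absolute errors.

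For each $j$, these pairs form a set of width at most $w(\mathcal G)+1$ and radius at most $C\{w(\mathcal G)+1\}$. By Gaussian concentration, the union over $j$ has width at most $C\sqrt{\log k}$. Hence $E\Xi\le C\sigma\sqrt{\log k}$ by \eqref{tal}.

Let $\delta$ minimize $\max_j|\bar m_{gj}|$ over $\mathcal G_0$ to within $\sigma$. Then
\[
\max_{j\le k}|\langle\psi_j,T(\delta-g_0)\rangle|\le2\Xi+\sigma .
\]
The assumed inequality turns this into a guarantee for the metric $\min(\|\cdot\|_\infty,1)$. Apply Theorem~\ref{ivthm} with $\eta=k^{-s}$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{} Andrews, I. and Mikusheva, A. (2022). Optimal decision rules for weak GMM. \emph{Econometrica} 90, 715--748.
\bibitem{} Bartl, D. and Mendelson, S. (2025a). Uniform mean estimation via generic chaining. arXiv:2502.15116.
\bibitem{} Bartl, D. and Mendelson, S. (2025b). Do we really need the Rademacher complexities? arXiv:2502.15118.
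\bibitem{} Birg\'e, L. (1983). Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete} 65, 181--237.
\bibitem{} Brown, L. D. and Low, M. G. (1996). Asymptotic equivalence of nonparametric regression and white noise. \emph{Ann. Statist.} 24, 2384--2398.
\bibitem{} Brown, L. D. and Zhang, C.-H. (1998). Asymptotic nonequivalence of nonparametric experiments when the smoothness index is 1/2. \emph{Ann. Statist.} 26, 279--287.
\bibitem{} Chatterjee, S. (2014). A new perspective on least squares under convex constraint. \emph{Ann. Statist.} 42, 2340--2381.
\bibitem{} Chen, X. and Christensen, T. M. (2018). Optimal sup-norm rates and uniform inference on nonlinear functionals of nonparametric IV regression. \emph{Quant. Econ.} 9, 39--84.
\bibitem{} Chen, X. and Pouzo, D. (2012). Estimation of nonparametric conditional moment models with possibly nonsmooth generalized residuals. \emph{Econometrica} 80, 277--321.
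\bibitem{} Chen, X. and Reiss, M. (2011). On rate optimality for ill-posed inverse problems in econometrics. \emph{Econometric Theory} 27, 497--521.
\bibitem{} Chernozhukov, V. and Hansen, C. (2005). An IV model of quantile treatment effects. \emph{Econometrica} 73, 245--261.
\bibitem{} Dadush, D., Garg, S., Lovett, S. and Nikolov, A. (2019). Towards a constructive version of Banaszczyk's vector balancing theorem. \emph{Theory Comput.} 15.
\bibitem{} Dimitrakakis, C., Nelson, B., Mitrokotsa, A. and Rubinstein, B. (2014). Robust and private Bayesian inference. In \emph{Algorithmic Learning Theory}.
\bibitem{} Efromovich, S. and Koltchinskii, V. (2001). On inverse problems with unknown operators. \emph{IEEE Trans. Inform. Theory} 47, 2876--2894.
\bibitem{} Ercan, E. (2026). Vector balancing in convex order. arXiv:2609.38228.
\bibitem{} Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} 28, 500--531.
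\bibitem{} Hall, P. and Horowitz, J. L. (2005). Nonparametric methods for inference in the presence of instrumental variables. \emph{Ann. Statist.} 33, 2904--2929.
\bibitem{} Hoffmann, M. and Reiss, M. (2008). Nonlinear estimation for linear inverse problems with error in the operator. \emph{Ann. Statist.} 36, 310--336.
\bibitem{} Kankanala, S. (2025). Generalized Bayes in conditional moment restriction models. arXiv:2510.01036.
\bibitem{} Kato, K. (2013). Quasi-Bayesian analysis of nonparametric instrumental variables models. \emph{Ann. Statist.} 41, 2359--2390.
\bibitem{} Kim, J.-Y. (2002). Limited information likelihood and Bayesian analysis. \emph{J. Econometrics} 107, 175--193.
\bibitem{} Liao, Y. and Jiang, W. (2011). Posterior consistency of nonparametric conditional moment restricted models. \emph{Ann. Statist.} 39, 3003--3031.
\bibitem{} Lugosi, G. and Mendelson, S. (2019). Near-optimal mean estimators with respect to general norms. \emph{Probab. Theory Related Fields} 175, 957--973.
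\bibitem{} Newey, W. K. and Powell, J. L. (2003). Instrumental variable estimation of nonparametric models. \emph{Econometrica} 71, 1565--1578.
\bibitem{} Neykov, M. (2023). On the minimax rate of the Gaussian sequence model under bounded convex constraints. \emph{IEEE Trans. Inform. Theory} 69. arXiv:2201.07329.
\bibitem{} Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. \emph{Ann. Statist.} 24, 2399--2430.
\bibitem{} Prasadan, A. and Neykov, M. (2024). Information theoretic limits of robust sub-Gaussian mean estimation under star-shaped constraints. arXiv:2412.03832.
\bibitem{} Talagrand, M. (2021). \emph{Upper and Lower Bounds for Stochastic Processes}, 2nd ed. Springer.
\bibitem{} van Handel, R. (2025). On the subgaussian comparison theorem. arXiv:2512.18588.
\bibitem{} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge Univ. Press.
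\bibitem{} Wang, Y.-X., Fienberg, S. and Smola, A. (2015). Privacy for free: posterior sampling and stochastic gradient Monte Carlo. In \emph{Proc. 32nd International Conference on Machine Learning}.
\end{thebibliography}

\end{document}
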